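# A short proof of the puzzle theorem and the Fatou–Shishikura injection for Newton maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drach, Lodge, Schleicher and Sowinski constructed puzzles for Newton maps of polynomials and used them to assign to each non-repelling cycle its own critical orbit. We give a short proof whose core is one application each of the theorems of Rouché and Vitali. It needs no surgery in the root basins, no Lefschetz formula and no earlier theorem on Newton graphs. We recover in full the puzzle theorem and the reduction of the injection to polynomials. We also point out one case of the printed exclusivity claim, involving parabolic cycles, that neither the original argument nor ours covers.

## 1. Introduction

Let $f(z)=z-p(z)/p'(z)$, where the polynomial $p$ has $d\ge2$ distinct roots $\xi_1,\dots,\xi_d$. The fixed points of $f$ are the roots, which are attracting, and $\infty$, which is repelling. Let $U_i$ be the immediate basin of $\xi_i$, and let $\mathcal B$ be the union of the full basins of the roots. A *vertex* is a point whose orbit contains $\infty$.

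**Theorem 1 (puzzles).** There are an iterate $g$ of $f$, a finite graph $\Gamma$, and compact forward invariant neighbourhoods $N_i\subset U_i$ of the roots, with $g(\Gamma)\subset\Gamma\cup\bigcup N_i$, such that the following holds. Call the components of $\widehat{\mathbb C}\setminus g^{-n}(\Gamma)$ that meet the Julia set *pieces of depth $n$*.

* (a) Every piece is a Jordan domain.
* (b) Every piece of depth $n+1$ lies in a piece of depth $n$, and $g$ maps it properly onto a piece of depth $n$.
* (c) The pieces of depth $n$ whose closures contain a given vertex shrink to it as $n\to\infty$. Any other point $z\notin\mathcal B$ lies in a piece $P_n(z)$ of each depth $n$, and $\overline{P_k(z)}\subset P_n(z)$ for all large $k$.

The set $\operatorname{fib}(z)=\bigcap_nP_n(z)$ is the *fibre* of $z$.

For a non-repelling periodic point $w$, let $Z(w)$ be the boundary of its Siegel disc if it has one, and $\{w\}$ otherwise. A critical orbit is *associated* with the cycle of $w$ if its $\omega$-limit set contains $Z(w)$. It is *exclusively* associated if it is associated with no other non-repelling cycle.

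**Theorem 2 (Fatou–Shishikura injection).**

* (a) There is an injection assigning to each non-repelling cycle $O$ of $f$ a critical orbit associated with $O$. This orbit is associated with no other non-repelling cycle $O'$, except possibly when $O$ is irrationally indifferent, $O'$ is parabolic, and some fibre meets both.
* (b) If every non-repelling cycle of every polynomial with connected Julia set has an exclusively associated critical orbit, then (a) holds without the exception.

### Previous work

These results are due to Drach, Lodge, Schleicher and Sowinski [DLSS, Theorems B and A]. Their proof begins with a quasiconformal surgery. It then quotes the theorem of [DMRS] that a pullback of the channel diagram connects all poles to $\infty$, which rests on a Lefschetz formula from [RS]. Finally it analyses "bridges" between roots through twelve claims, the last again taken from [DMRS].

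The only other construction for all degrees that I know is by Wang, Yin and Zeng [WYZ]. It uses the same surgery and fixed point formula, followed by an induction on systems of Jordan curves. The polynomial case of the injection goes back to Goldberg–Milnor [GM] and Kiwi [Ki]; see also [Kr, BCLOS].

### What is new

The contribution is the proof.

* The pole-connection theorem and the analysis of bridges are both replaced by Proposition 6. If two accesses to $\infty$ were never separated, the iterates of one inverse branch would converge to two different points.
* The fixed point count becomes an application of Rouché's theorem.
* One invariant arc per root suffices, so we work with $f$ itself and never study how rays are arranged around a root.

I keep three ideas from [DMRS, DLSS]: comparing a degree with a number of accesses, finding a boundary arc of degree one, and adding arcs around $\infty$ to obtain Jordan pieces. No result of those papers is used.

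### The exceptional case

Theorem 1 contains [DLSS, Theorem B] in full. Theorem 2(a) falls short of the printed Theorem A, which has no exception. That theorem is deduced in [DLSS] from its polynomial version, and Theorem 2(b) recovers this deduction.

However, the polynomial argument [DLSS, Proposition 4.1] sets parabolic cycles aside and separates the remaining cycles by rays. These rays may land at a parabolic point, and they do not prevent a critical orbit from accumulating there. So that argument does not exclude the exceptional case, and I cannot exclude it either.

Excluding it would show that no Siegel disc of a Newton map has a parabolic point on its boundary. This is a case of an old question about periodic points on Siegel boundaries [BL], which to my knowledge is open. See [BF] for discussion and [DLZ] for recent related progress.

### Tools

Besides textbook facts [Mi, Po], we use three results. The last two are needed only for Theorem 2.

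* **Przytycki [Pr].** Each $U_i$ is simply connected.
* **Straightening [DH].** A polynomial-like map with no escaping critical point is quasiconformally conjugate, near its filled Julia set, to a polynomial with connected Julia set.
* **Goldberg–Milnor [GM, Theorem 3.3].** For a polynomial with connected Julia set, let $R$ be the union of the fixed external rays and their landing points, which are repelling or parabolic. Each component of $\mathbb C\setminus R$ contains at most one fixed point.

## 2. Faces and corners

A Riemann map $\chi_i:(\mathbb D,0)\to(U_i,\xi_i)$ conjugates $f$ to a Blaschke product of degree at least $2$ fixing $0$. This product has a fixed point on $\partial\mathbb D$, with real multiplier greater than $1$. In the linearizing coordinate there, take a short segment in $\mathbb D$ ending orthogonally at the fixed point.

Along the image of this segment in $U_i$, the hyperbolic distance from $z$ to $f(z)$ is bounded. Hence every limit point on $\partial U_i$ is fixed, and the image lands at $\infty$.

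Fix $r$ close to $1$ and put $D_i=\chi_i(\{|z|\le r\})$. Let $\gamma_i$ be the part of this arc from $\partial D_i$ to $\infty$, endpoints included. Then $f(D_i)\subset\operatorname{int}D_i$ and $f(\gamma_i)\subset\gamma_i\cup D_i$. Set
$$E_0=\bigcup_i(D_i\cup\gamma_i),\qquad E_n=f^{-n}(E_0).$$
The sets $E_n$ increase and are bounded by finite, possibly disconnected, graphs. We have $E_n\subset\mathcal B\cup f^{-n}(\infty)$, and every compact subset of $\mathcal B$ lies in some $E_n$.

All the $E_k$ have the same germ at $\infty$. Hence at a point of $f^{-n}(\infty)$, all $E_k$ with $k\ge n$ have the same germ, which is a finite star. The germs of its complementary sectors are called *corners*. The map $f$ sends corners onto corners and fixes each of the $d$ corners at $\infty$.

Let $A_n$ be the component of $E_n$ containing $\infty$. Then $A_n\subset A_{n+1}$, and $A_{n+1}$ is a component of $f^{-1}(A_n)$. In particular $f(A_n)\subset A_n$.

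A *face of depth $n$* is a component $V$ of $\widehat{\mathbb C}\setminus A_n$. It is simply connected, and by Carathéodory's theorem its Riemann map extends continuously to $\varphi:\overline{\mathbb D}\to\overline V$. The *corners of $V$* are the corners at points of $A_n$ that lie in $V$. We identify them with the points of $\partial\mathbb D$ that $\varphi$ sends to vertices.

A *nest* is a sequence $V_0\supset V_1\supset\cdots$, where $V_k$ is a face of depth $k$. A corner of $V_n$ is *persistent* if it is a corner of every $V_k$ with $k\ge n$.

**Lemma 3.** Let $(V_k)$ be a nest and $\varphi$ a Riemann map of $V_n$. The continuum
$$\Lambda=\bigcap_{k\ge n}\overline{\varphi^{-1}(V_k)}$$
meets $\partial\mathbb D$ exactly in the persistent corners of $V_n$.

*Proof.* Suppose $\zeta\in\partial\mathbb D$ is not a corner. Then $\varphi(\zeta)\in A_n\cap\mathcal B$. A disc about this point lies in $E_k$, hence in $A_k$, for large $k$. So $\zeta\notin\Lambda$.

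If $\zeta$ is a corner and $k\ge n$, then $\varphi$ sends all points of $\mathbb D$ near $\zeta$ into a single face of depth $k$. So $\zeta\in\Lambda$ exactly when that face is always $V_k$. ∎

For a face $V$ of depth $n$ with Riemann map $\varphi$, put $V'=V\cap f^{-1}(V)$. Since $f(A_n)\subset A_n$, this is a union of components of $f^{-1}(V)$. Thus
$$F=\varphi^{-1}\circ f\circ\varphi:\ \varphi^{-1}(V')\to\mathbb D$$
is proper. Let $\delta(V)$ be its degree, with $\delta(V)=0$ if $V'$ is empty. Throughout, $h$ denotes the local branch of $f^{-1}$ fixing $\infty$.

**Lemma 4.** If $\zeta$ is a corner of $V$ at $\infty$, then $F$ extends holomorphically near $\zeta$, with $F(\zeta)=\zeta$ and $F'(\zeta)>1$.

*Proof.* Take a small disc $B$ about $\infty$ with $h(B)\subset B$ and $E_{n+1}\cap B=E_0\cap B$. Then $h$ maps $E_0\cap B$ into itself. It also maps the component of $B\setminus E_0$ containing the corner into itself.

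By Schwarz reflection, the maps $\varphi^{-1}\circ h^k\circ\varphi$ extend to a common neighbourhood of $\zeta$. They fix $\zeta$ and converge to it uniformly. The map $H_\zeta=\varphi^{-1}\circ h\circ\varphi$ preserves each side of the circle, so $0<H_\zeta'(\zeta)<1$. Its inverse extends $F$. ∎

**Lemma 5.** If $V$ has $m$ corners at $\infty$, then $\delta(V)\le m$.

*Proof.* For $0<t<1$, the equation $F(z)=tz$ has $\delta(V)$ solutions, counted with multiplicity. This follows from Rouché's theorem on $\{|F|<s\}$, where $t<s<1$.

The solutions satisfy $f(\varphi(z))=\varphi(tz)$. So if $\zeta\in\overline{\mathbb D}$ is a limit of solutions as $t\to1$, then $\varphi(\zeta)$ is fixed by $f$. The roots are not in $\overline V$, so $\zeta$ is a corner at $\infty$.

By Lemma 4, $F(z)-z$ has a simple zero at each such corner. Hence at most one solution lies near each of them when $t$ is close to $1$. ∎

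## 3. The corners at infinity are eventually separated

**Proposition 6.** There is $n_0$ such that every face of depth $n\ge n_0$ has at most one corner at $\infty$.

*Proof.* Otherwise some nest $(V_k)$ has $m\ge2$ persistent corners at $\infty$. Fix $n$ so large that $V=V_n$ has no other corner at $\infty$, and that every critical value of $f$ in $V$ lies in all the $V_k$. Let $\varphi$, $F$ and $\Lambda$ be as above.

A *collar* of a face is the image of an annulus $\{s<|z|<1\}$ under its Riemann map. The set $A_{k+1}$ is one of the finitely many components of $f^{-1}(A_k)$, so a thin collar of $V_{k+1}$ misses $f^{-1}(A_k)$. Its image therefore lies in one face of depth $k$. That face is $V_k$, because the corners at $\infty$ are fixed. Consequently
$$f(\partial V_{k+1})\subset\partial V_k,\quad\text{and $f$ sends corners of $V_{k+1}$ to corners of $V_k$.}\tag{1}$$

Also, the corners common to $V$ and $V_{n+1}$ have the same cyclic order in both faces. To see this, join them to one point of $V_{n+1}$ by otherwise disjoint arcs in $V_{n+1}$.

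*Step 1: an arc of degree one.* Let $\psi$ be a Riemann map of $V_{n+1}$. By reflection, $\tau=\varphi^{-1}\circ f\circ\psi$ extends from a thin annulus across $\partial\mathbb D$. On the circle it is an orientation-preserving analytic covering without critical points. Its degree is at most $\delta(V)$, hence at most $m$ by Lemma 5.

The corners at $\infty$ cut the circles of $V_{n+1}$ and $V$ into corresponding open arcs $I'_1,\dots,I'_m$ and $I_1,\dots,I_m$. These corners are fixed, so $\tau(I'_j)$ runs through $I_j$ and makes $w_j\ge0$ further full turns. Thus
$$1+w_1+\dots+w_m=\deg\tau\le m.$$
Some $w_j$ is therefore zero. This gives a pair of corresponding arcs for which $\tau:I'\to I$ is a homeomorphism.

*Step 2: $I$ misses $\Lambda$.* Otherwise $I$ contains a persistent corner, by Lemma 3. As a corner of $V_{n+1}$ it lies in $I'$. By (1), its image is again a persistent corner in $I$. After $n$ steps we obtain a corner at $\infty$ in $I$, which is impossible.

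*Step 3: an invariant inverse branch.* Let $\Omega$ be the component of $\mathbb D\setminus\Lambda$ adjacent to $I$. It is simply connected, because $\Lambda\cup\partial\mathbb D$ is connected. By the choice of $n$, it contains no critical value of $F$.

Let $\tau^{-1}$ be the inverse of $\tau|_{I'}$, continued to a neighbourhood of $\overline I$. Along $I$, the map $\varphi^{-1}\circ\psi\circ\tau^{-1}$ is a branch of $F^{-1}$. It therefore extends to a branch $G:\Omega\to\mathbb D$. Along $I$ near either endpoint $\zeta$, it agrees with the contraction $H_\zeta$ of Lemma 4. In particular, $G(y_0)\in\Omega$ for some $y_0\in\Omega$.

We claim that $G(\Omega)\subset\Omega$. Let $\sigma$ be a compact path in $\Omega$ starting at $y_0$. For large $k$, both $\varphi(\sigma)$ and $\varphi(G(y_0))$ lie outside $\overline{V_k}$. The path $\varphi(G(\sigma))$ thus starts outside $\overline{V_{k+1}}$. Its image under $f$ is $\varphi(\sigma)$, so by (1) it never meets $\partial V_{k+1}$. Hence $G(\sigma)$ misses $\Lambda$ and stays in $\Omega$.

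*Step 4: two limits.* Let $\zeta$ be an endpoint of $I$. Take a small round disc $B$ about $\zeta$, so that $H_\zeta(B)\subset B$ and $H_\zeta(I\cap B)\subset I\cap B$. Let $\Omega_\zeta$ be the component of $\Omega\cap B$ adjacent to $I\cap B$.

On $\Omega_\zeta$ we have $G=H_\zeta$. The set $G(\Omega_\zeta)$ is connected, lies in $\Omega\cap B$, and is adjacent to $I\cap B$. It therefore lies in $\Omega_\zeta$. So $G^k\to\zeta$ on $\Omega_\zeta$, and by Vitali's theorem $G^k\to\zeta$ on all of $\Omega$.

This holds for both endpoints of $I$. They are distinct because $m\ge2$, a contradiction. ∎

**Corollary 7.**

* (a) For $n\ge n_0$ we have $f^{-1}(A_n)=A_{n+1}$. Hence $f$ maps each face of depth $n+1$ properly onto a face of depth $n$, and every vertex lies in some $A_k$.
* (b) A nest with a persistent corner shrinks to the vertex of that corner.
* (c) Let $z\notin\mathcal B$ be a point that is not a vertex, and let $V_n(z)$ be the face of depth $n$ containing it. For each $n$ we have $\overline{V_k(z)}\subset V_n(z)$ for all large $k$.

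*Proof.* (a) Suppose $C\ne A_{n+1}$ is a component of $f^{-1}(A_n)$. It lies in a face $V$ of depth $n$. Since $f(C)=A_n$, some $x\in C$ maps to $\partial V$. As $f$ is open, $x\in\partial V'$.

By Lemma 5 and Proposition 6, $V$ has exactly one corner at $\infty$, and $f:V'\to V$ is conformal. So $\partial V'$ is a connected subset of $f^{-1}(A_n)$ containing both $x$ and $\infty$. This contradicts $C\neq A_{n+1}$.

(b) First suppose the corner $\zeta$ is at $\infty$, and take $n=n_0$. By Lemma 5, $f:V_{k+1}\to V_k$ is conformal for $k\ge n$. So $G=F^{-1}$ is defined on $\mathbb D$, and $G^k(\mathbb D)=\varphi^{-1}(V_{n+k})$. By Lemma 4, $G^k\to\zeta$ uniformly near $\zeta$. By Vitali's theorem, the convergence is also locally uniform in $\mathbb D$.

The injective map $f^n:V_{2n}\to V_n$ sends every persistent corner of $V_n$ onto the corner at $\infty$. So $\zeta$ is the only persistent corner, and $\Lambda\subset\mathbb D\cup\{\zeta\}$ by Lemma 3. Thus $G^k\to\zeta$ uniformly on the part of $\mathbb D$ near $\Lambda$. That part contains some $G^j(\mathbb D)$, so the nest shrinks to $\infty$.

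If the corner is at a point $x\in f^{-j}(\infty)$, then the faces $f^j(V_k)$ shrink to $\infty$. Hence the connected sets $V_k$ shrink to $x$.

(c) By (b), the nest $(V_k(z))$ has no persistent corner. So $\Lambda\subset\mathbb D$ by Lemma 3, which gives the claim. ∎

## 4. Proof of Theorem 1

Faces need not be Jordan domains. We remove the pinching by adding $d$ arcs to $E_0$.

Choose $\ell\ge1$ such that $f^\ell(c)=\infty$ for every critical point $c$ that is a vertex. Choose a small disc $B$ about $\infty$, with $h(B)\subset B$, such that $B\setminus\{\infty\}$ contains

* no critical value of $f^\ell$, and
* no point of a critical orbit that lies in $\mathcal B$ or consists of vertices.

Number the $\gamma_i$ in cyclic order. Take a smaller Jordan neighbourhood of $\infty$ that $E_0$ cuts into $d$ sectors $\Sigma_i$, with $\Sigma_i$ between $\gamma_i$ and $\gamma_{i+1}$.

By Corollary 7(b), a sufficiently deep face at the $i$-th corner is compactly contained in this neighbourhood. Its boundary path leaves $\infty$ along one side of $\Sigma_i$ and returns along the other. By Proposition 6, it does not visit $\infty$ in between. It therefore contains a crosscut $\alpha_i$ of $\Sigma_i$ from $\gamma_i\setminus\{\infty\}$ to $\gamma_{i+1}\setminus\{\infty\}$.

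Enlarge $D_i$ to $D_i^*=\chi_i(\{|z|\le r^*\})$. Choose $r^*$ so that the interior of $D_i^*$ contains the crosscut endpoints on $\gamma_i$ and all points of critical orbits in $U_i$. Put
$$X=\bigcup_i(D_i^*\cup\gamma_i\cup\alpha_i).$$
Then $E_0\subset X\subset E_k$ for some $k$. Inside $\mathcal B$ all the curves involved are piecewise analytic, so $\partial X$ is a finite graph. By construction, $\partial X\setminus\{\infty\}$ meets no critical orbit. Each component of $\widehat{\mathbb C}\setminus X$ containing a corner at $\infty$ lies in $B$.

The continuum $X$ has no cut point. Indeed, the discs are joined to one another both by the $\gamma_i$ and by the $\alpha_i$, and these two systems meet only in the interiors of the discs. Every other point of $X$ lies on an arc in $X$ with both ends in those interiors.

**Lemma 8.** No component of $\widehat{\mathbb C}\setminus f^{-k}(X)$ contains two different local sectors at the same boundary point.

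*Proof.* For $k=0$, two such sectors would give a Jordan curve that meets $X$ in one point and separates $X$. This is impossible.

Let $k\ge1$ be minimal such that some component $U$ has two sectors at a point $x$. By minimality they have the same image under $f$, so $x$ is critical. Since $f^k(x)\in\partial X$, we get $f^k(x)=\infty$. Hence $f^j(x)=\infty$ for $j=\min(k,\ell)$.

Now $f^j(U)$ is a component of $\widehat{\mathbb C}\setminus f^{-(k-j)}(X)$ containing a corner at $\infty$. It thus equals $h^{k-j}(T)$, where $T\subset B$ is the component of $\widehat{\mathbb C}\setminus X$ at that corner. So it is simply connected and contains no critical value of $f^j$. Therefore $f^j$ is injective on $U$, although the two sectors have the same image. This is a contradiction. ∎

Let $Y$ be the component of $f^{-n_0}(X)$ containing $A_{n_0}$. Every component of $f^{-j}(Y)$ maps onto $Y$, so it meets the connected set $f^{-j}(A_{n_0})=A_{n_0+j}$. Hence $f^{-j}(Y)$ is connected, and it is a component of $f^{-n_0-j}(X)$.

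Each component of $\widehat{\mathbb C}\setminus f^{-j}(Y)$ is therefore simply connected. A thin collar of it lies in a single component of $\widehat{\mathbb C}\setminus f^{-n_0-j}(X)$. By Lemma 8, its Riemann map is injective on the circle, so it is a Jordan domain.

Choose $M\ge1$ with $Y\subset E_M$, and put
$$g=f^M,\qquad\Gamma=\partial Y.$$
Then $g(Y)\subset E_0\subset Y$. Near $\infty$, the sets $E_0$ and $\Gamma$ coincide. So $E_0\setminus\Gamma$ is covered by the forward invariant discs $N_i=\chi_i(\{|z|\le r'\})$ when $r'$ is close to $1$. This gives $g(\Gamma)\subset\Gamma\cup\bigcup N_i$.

The interior of $g^{-n}(Y)$ lies in $\mathcal B$. Hence the pieces of depth $n$ are exactly the components of $\widehat{\mathbb C}\setminus g^{-n}(Y)$ that meet the Julia set. This proves (a), and (b) follows from $Y\subset g^{-1}(Y)$.

Every component of $\widehat{\mathbb C}\setminus g^{-n}(Y)$ meets $\mathcal B$, so one that contains a point outside $\mathcal B$ is a piece. Finally,
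$$A_{nM}\subset g^{-n}(Y)\subset A_{(n+1)M}.$$
So (c) follows from Corollary 7, and $\operatorname{fib}(z)=\bigcap_nV_n(z)$. ∎

## 5. Proof of Theorem 2

We first treat polynomials, following Fatou and Kiwi. To cover a whole Siegel boundary by a *single* critical orbit, [BCLOS] uses Mañé's theorem. The well-known ergodicity of harmonic measure is enough.

**Lemma 9.** Let $w$ be a non-repelling fixed point of a rational map. If finitely many closed forward invariant sets cover $Z(w)$, then one of them contains $Z(w)$.

*Proof.* Only the case of a Siegel disc $S$ needs proof. The linearizing map $\mathbb D\to S$ has radial limits almost everywhere. For each of the given sets, the angles whose radial limit lies in it form a measurable set that is forward invariant under an irrational rotation. By ergodicity, one of these sets of angles has full measure. The corresponding closed set contains the support of harmonic measure, which is all of $\partial S$. ∎

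**Lemma 10.** Let $Q$ be a polynomial of degree at least $2$ with connected Julia set $J$, and let $w$ be an irrationally indifferent fixed point. There is a critical point $c$ with $Z(w)\subset\omega(c)$, such that $Z(w')\not\subset\omega(c)$ for every other attracting or irrationally indifferent fixed point $w'$.

*Proof.* Let $R$ be as in the Goldberg–Milnor theorem, and let $W_k$ be the component of $\mathbb C\setminus Q^{-k}(R)$ containing $w$. These domains decrease, and $Q:W_{k+1}\to W_k$ is proper. If $w$ has a Siegel disc $S$, then $S\subset W_k$. Moreover $\partial S\setminus W_k$ is finite, since it lies in $J\cap Q^{-k}(R)$.

Let $C$ be the set of critical points in $\bigcap_kW_k$, and let $\Pi$ be the closure of the union of their orbits. These orbits stay in $W_0$. Choose $n$ so that $W_n$ contains no other critical point. Then all critical values of $Q^k:W_{n+k}\to W_n$ lie in $\Pi$.

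Suppose some $z\in Z(w)\cap W_n$ is not in $\Pi$, and take a disc $B\subset W_n\setminus\Pi$ about $z$. Choose inverse branches $G_k:B\to W_{n+k}$ of $Q^k$ as follows.

* In the Cremer case, $G_k$ fixes $z_0=w$.
* In the Siegel case, $G_k$ agrees with $(Q|_S)^{-k}$ near a chosen point $z_0\in B\cap S$.

The $G_k$ are uniformly bounded, and $|G_k'(z_0)|$ is bounded below. So a subsequence converges to a non-constant map $G$, with $G(z)\in J$. Some neighbourhood of $G(z)$ is then mapped into $B$ by infinitely many iterates of $Q$. This is impossible, because that neighbourhood contains escaping points.

A Siegel boundary has no isolated points, so $Z(w)\subset\Pi$ in both cases. By Lemma 9, $Z(w)$ lies in the orbit closure of a single $c\in C$. Since $Q(Z(w))=Z(w)$, it lies in $\omega(c)$.

Finally, $\omega(c)\subset\overline{W_0}$. By Goldberg–Milnor, $w'$ lies in a different component of $\mathbb C\setminus R$. The set $Z(w')$ meets that component, so it is not contained in $\overline{W_0}$. ∎

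*Proof of Theorem 2.* To each attracting or parabolic cycle, assign a critical orbit converging to it. This orbit is exclusively associated with the cycle.

Now let $w$ be an irrationally indifferent periodic point, and put $K=\operatorname{fib}(w)=\bigcap_nV_n(w)$. There are finitely many non-repelling cycles; let $L_0$ be a common multiple of their periods. Then $f^{L_0}(K)\subset K$.

Choose $n\ge n_0$ so that every critical point of $f^{L_0}$ in $V_n(w)$ lies in $K$. By Corollary 7(c), there is a multiple $L$ of $L_0$ with $\overline{V_{n+L}(w)}\subset V_n(w)$. The map
$$f^L:V_{n+L}(w)\to V_n(w)$$
is proper. Since $w$ is not repelling, its degree is at least $2$ by the Schwarz lemma. It is therefore polynomial-like.

Its critical values lie in $K$, so its filled Julia set is connected. That set contains $K$ and misses every $A_k$, so it equals $K$. A Siegel disc of $f$ also misses every $A_k$, so it lies in $K$ as soon as its closure meets $K$.

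Straightening preserves critical points, the types of fixed points, and Siegel discs. So Lemma 10 supplies a critical point $c\in K$ of $f^L$. Let $\omega\subset K$ be its limit set under $f^L$. The $f$-orbit of $c$ contains a critical point $c'$ of $f$, and
$$\omega_f(c')=\omega\cup f(\omega)\cup\dots\cup f^{L-1}(\omega)\supset Z(w).$$
Assign the orbit of $c'$ to the cycle of $w$.

Suppose this orbit is associated with the cycle of a non-repelling periodic point $w'$. By Lemma 9, applied to $f^L$, we have $Z(w')\subset f^j(\omega)$ for some $j<L$. Then $w''=f^{L-j}(w')$ satisfies $Z(w'')\subset\omega\subset K$. So $w''$ is a fixed point of $f^L$ in $K$. By Lemma 10, either $w''=w$ or $w''$ is parabolic. This is the exclusivity asserted in (a).

In particular, the orbit of $c'$ is associated with exactly one irrationally indifferent cycle. The orbits assigned to attracting and parabolic cycles are associated with none. Hence the assignment is injective, which proves (a).

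For (b), replace the critical point from Lemma 10 by one that is exclusively associated with $w$ for the straightened polynomial. The same argument then forces $w''=w$. ∎
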